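\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{examples}[equation]{Examples}
\newtheorem{remark}[equation]{Remark}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\frsl}{{\mathfrak{sl}}}
\newcommand{\frgl}{{\mathfrak{gl}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\sW}{{\mathsf W}}
\newcommand{\sSW}{{\mathsf{SW}}}
\newcommand{\sZ}{{\mathsf Z}}
\newcommand{\sX}{{\mathsf X}}
\DeclareMathOperator{\inder}{inder}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
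\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Simple null orthogonal triple systems in characteristic $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B50; Secondary 17A40, 17A42, 17B25}
\keywords{Orthogonal triple system, Filippov algebra, Lie superalgebra,
Skryabin algebra, linearly compact}

\begin{abstract}
A new series of simple null orthogonal triple systems ($3$-Lie algebras) is
constructed in characteristic $3$. It gives an infinite family of simple Lie
superalgebras whose even parts are exceptional Lie algebras of Skryabin. It is
then shown that, up to filtered deformation, every infinite dimensional simple
linearly compact null orthogonal triple system in characteristic $3$ belongs to
this series or to one of three series of Cartan type. The same holds in finite
dimension, with two more systems of dimensions $4$ and $8$, whenever the
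enveloping algebra is infinite dimensional.
\end{abstract}

\maketitle

\section{Introduction}

A null orthogonal triple system is a vector space $T$ with an alternating
trilinear product whose inner maps $d_{a,b}=[ab\,.\,]$ are derivations. These are
the $3$-Lie algebras of Filippov \cite{Fil85}. Elduque \cite{Eld} attached to each
simple one a simple Lie superalgebra and, in characteristic $3$ only, a simple
Lie algebra:
\begin{equation}\label{eq:two}
\frg(T)=\inder(T)\oplus(k^2\otimes T),\qquad \tilde\frg(T)=\inder(T)\oplus T .
\end{equation}
In characteristic $3$ he found simple systems of dimensions $4$ and $8$, for which
$\tilde\frg(T)$ is Kostrikin's algebra $L(1)$ and Brown's $29$ dimensional
algebra. He asked for a classification in prime characteristic.

Over an algebraically closed field of characteristic $0$ the answer is known.
There is one finite dimensional simple system \cite{Lin}, \cite[Theorem 4.18]{Eld},
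and Cantarini and Kac \cite{CK} proved that there are three infinite dimensional
simple linearly compact ones, denoted by $S$, $W$ and $SW$. Determinantal examples
of these kinds were studied by Filippov \cite{Fil98}, Pozhidaev \cite{Poz} and
Dzhumadil'daev \cite{Dzh}. The proofs in \cite{Eld,CK} depend on classifications
of simple Lie superalgebras. In characteristic $3$, not even the simple Lie
algebras have been classified.

Here the problem will be attacked directly from the defining identity. Besides
the divided power versions $\sSW(N)$, $\sW(N)$, $\sS(N)$ of the known series, there
appears a fourth series $\sZ(N)$, made of functions and divergence free vector
fields in three variables. Each $\sX(N)$ contains a simple ideal $\sX(N)^\circ$ of
codimension at most $4$. These systems, and the systems $\sD$ and $\sF$ of
dimensions $4$ and $8$, are defined in Section \ref{se:null}.

\begin{theorem}\label{th:main}
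Let $T$ be a simple linearly compact null orthogonal triple system over an
algebraically closed field of characteristic $3$. Assume one of the following:
\begin{enumerate}
\item $T$ is infinite dimensional;
\item $T$ is finite dimensional and its enveloping algebra is not;
\item $T$ has an open subtriple of codimension $1$ or $2$.
\end{enumerate}
Then either $T$ is isomorphic to $\sD$ or $\sF$, or $T$ has a filtration by open
subspaces such that
\[
\sX(N)^\circ\subseteq\gr T\subseteq\sX(N)
\]
for some $\sX\in\{\sSW,\sW,\sS,\sZ\}$ and some tuple $N$ with entries in
$\{1,2,\dots,\infty\}$.

Conversely, $\sD$, $\sF$ and the completions of all the $\sX(N)^\circ$ are simple
and satisfy \textup{(3)}.
\end{theorem}

Through \eqref{eq:two}, the series $\sZ$ gives simple Lie superalgebras of
dimension $(2\cdot3^{n+1}\,|\,2\cdot3^{n+1}-4)$ for every $n\ge3$ (Theorem
\ref{th:super}), which we have not found in the literature. The operations used to
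define $\sZ$ are those of a Lie algebra of Skryabin \cite{Skr}. What is new in the
construction is that they combine to give an alternating triple product. The Lie
algebras $\tilde\frg(T)$ of the four series are those of Frank, Ermolaev and
Skryabin, so these exceptional algebras have the same origin as those of
Kostrikin and Brown.

Theorem \ref{th:main} falls short of a full answer to Elduque's question in two
ways. We do not prove that a finite dimensional simple system always satisfies
(3). An exception would have a finite dimensional enveloping algebra, hence only
finitely many irreducible modules, and we know of none. Also, we do not list the
filtered deformations of the four series up to isomorphism.

\smallskip
\emph{From now on, the ground field $k$ is algebraically closed of
characteristic $3$.}
\smallskip

Section \ref{se:null} contains the basic identities and the examples. In Section
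\ref{se:sub}, conditions (1) and (2) will be shown to imply (3), and the subtriples
of codimension $2$ will be analyzed. The graded systems are determined in Section
\ref{se:graded}, and Section \ref{se:Lie} returns to the constructions
\eqref{eq:two}. Three classical ideas are used: characteristic varieties
\cite{Gui}, the filtration attached to a subalgebra \cite{Wei}, and the description
of graded subalgebras by flags \cite{KS}. No classification of Lie algebras or
superalgebras is needed.

\section{Null orthogonal triple systems}\label{se:null}

Let $T$ be a null orthogonal triple system and let $\frg=\inder(T)$ be the span of
the maps $d_{a,b}$. With $A\circ B=AB+BA$, one has
\begin{subequations}\label{eq:id}
\begin{align}
&[d_{a,b},d_{c,e}]=d_{[abc],e}+d_{c,[abe]},\label{eq:a}\\
&d_{[abc],e}=d_{a,b}d_{c,e}+d_{b,c}d_{a,e}+d_{c,a}d_{b,e},\label{eq:b}\\
&d_{[abc],e}-d_{[abe],c}+d_{[ace],b}-d_{[bce],a}=0,\label{eq:c}\\
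&d_{a,b}\circ d_{c,e}+d_{b,c}\circ d_{a,e}+d_{c,a}\circ d_{b,e}=0.\label{eq:d}
\end{align}
\end{subequations}
The first two restate the derivation property; for \eqref{eq:b}, apply $d_{e,f}$ to
$[abc]$. Equation \eqref{eq:c} is the skew-symmetry of the commutator in
\eqref{eq:a}. Substituting \eqref{eq:b} in \eqref{eq:c} gives twice \eqref{eq:d}.
The \emph{enveloping algebra} $U(T)$ is the unital associative algebra generated by
$\Lambda^2T$ with relations \eqref{eq:a} and \eqref{eq:b}. Its modules are the
representations of $T$ in the sense of \cite{Kas}.

If $T$ is linearly compact, the product is assumed to be continuous, and $T$ is
\emph{simple} if $[TTT]\ne0$ and it has no closed ideals other than $0$ and $T$.
This includes the finite dimensional case. A subspace $K$ is a \emph{subtriple} if
$[KKK]\subseteq K$, and it is \emph{inner} if $[KKT]\subseteq K$.

Let $\cO(m)$ be the divided power algebra in $x_1,\dots,x_m$, with basis
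$x^{(\alpha)}$ and partial derivatives $\partial_i$. For
$N\in\{1,2,\dots,\infty\}^m$, let $\cO(m;N)$ be the span of the $x^{(\alpha)}$ with
$\alpha_i<3^{N_i}$, and put $\cO(m;N)'=\sum_i\partial_i\cO(m;N)$. If $N$ is finite,
put $\delta_i=3^{N_i}-1$. Then $\cO(m;N)'$ is spanned by all monomials except the
top one $x^{(\delta)}$. Otherwise $\cO(m;N)'=\cO(m;N)$. Write
$\{f,g\}_{ij}=\partial_if\,\partial_jg-\partial_jf\,\partial_ig$, and let
$\epsilon_i$ be the standard basis of $\mathbb Z^m$.

\begin{lemma}\label{le:poisson}
Let $m\in\{2,3\}$, and let $Y$ be a graded subspace of $\cO(m)$ that is closed under
all $\{\,,\}_{ij}$ and contains all products of at most three linear forms.
\begin{enumerate}
\item If $N$ is finite and $x_i^{(\delta_i)}\in Y$ for all $i$, then
$\cO(m;N)'\subseteq Y$. Moreover, for every $N$, the brackets of elements of
$\cO(m;N)'$ span $\cO(m;N)'$.
\item After a linear change of variables of determinant $1$, there is an $N$ such
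that $\cO(m;N)'\subseteq Y$ and $\partial_i^{3^{N_i}}Y\subseteq k$ whenever
$N_i<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $Y$ is stable under the $\partial_i$ and the $x_a\partial_b$, $a\ne b$.

(1) Put $g=x^{(\delta-\epsilon_i-\epsilon_j)}$ with $i\neq j$. Since
$\delta_i\equiv2\pmod3$, we have $\{x_i^{(2)}x_j,g\}_{ij}=x^{(\delta-\epsilon_j)}$, and
the monomials $x^{(\delta-\epsilon_j)}$ and their derivatives span $\cO(m;N)'$. If
$m=2$, then $g=\{x_i^{(\delta_i)},x_j^{(\delta_j)}\}_{ij}$. If $m=3$ and $l$ is the
third index, then
$g=-\{x_i^{(\delta_i)}x_l^{(\delta_l-1)},x_j^{(\delta_j)}x_l\}_{ij}$, and both
arguments are in $Y$ by the case of two variables. This proves both assertions for
finite $N$. For infinite $N$ take a union.

(2) The sets $\Delta_s=\{u\in\sum k\partial_i: u^{3^s}Y\subseteq k\}$ form an
increasing chain of subspaces, and $\Delta_0=0$. Choose coordinates and $N$ so that
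$\Delta_s$ is spanned by the $\partial_i$ with $N_i\le s$. Let $N^s$ have entries
$\min(N_i,s)$. We prove $\cO(m;N^s)'\subseteq Y$ by induction on $s$. The case $s=1$
follows from (1).

Assume it for $s$, and put $q=3^s$ and $I=\{l:N_l>s\}$. Let $V$ be the space of
linear forms. The map $Y_{q+1}\to k^I\otimes V$, $f\mapsto(\partial_l^qf)_{l\in I}$,
commutes with the $x_a\partial_b$, so its image is $U\otimes V$ for a subspace $U$.
If $U\ne k^I$, some nonzero $u\in\sum_{l\in I}k\partial_l$ satisfies $u^qY_{q+1}=0$.
Taking derivatives shows that $u\in\Delta_s$, which is false. So the map is onto.

Fix $i\in I$ and $j\ne i$. By surjectivity and induction, $Y$ contains
$x_i^{(q)}x_j+ct$, where $c\in k$ and $t$ is the top monomial of $\cO(m;N^s)$. As
$x_i\partial_jt=0$, applying $x_i\partial_j$ gives $x_i^{(q+1)}\in Y$. Now suppose that
$x_i^{(M)}\in Y$ with $q+1\le M<3q-1$. Then $Y$ contains $x_i^{(q)}x_j$ and
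\[
\{x_i^{(q)}x_j,x_i^{(M+2-q)}\}_{ji}=\tbinom{M+1}{q}x_i^{(M+1)}\ne0 .
\]
Hence $x_i^{(3q-1)}\in Y$, and (1) gives $\cO(m;N^{s+1})'\subseteq Y$.
\end{proof}

\begin{examples}\label{ex:known}
The first system below is the vector product system of \cite[Theorem 4.18]{Eld}.
The other products are those of \cite[Theorem 0.1]{CK}. For them the derivation
property is a differential identity with integer coefficients, so it holds in any
characteristic.

\smallskip\noindent\emph{Type $\sD$:}\quad The space $k^4$, with its standard
symmetric form and the product given by $([abc]\,|\,e)=\det(a,b,c,e)$.

\smallskip\noindent\emph{Type $\sSW$:}\quad
$\sSW(N)=\sSW(N)^\circ=\cO(1;N)\otimes k^2$, with
\[
[s_1s_2s_3]=\det(s_1,s_2)\partial s_3+\det(s_2,s_3)\partial s_1+\det(s_3,s_1)\partial s_2 .
\]

\noindent\emph{Type $\sW$:}\quad $\sW(N)=\cO(2;N)$ and $\sW(N)^\circ=\cO(2;N)'$, with
\[
[fgh]=f\{g,h\}_{12}+g\{h,f\}_{12}+h\{f,g\}_{12}.
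\]
The three terms are congruent modulo $\cO(2;N)'$, so the product lies in
$\sW(N)^\circ$.

\smallskip\noindent\emph{Type $\sS$:}\quad $\sS(N)$ is the space of closed $1$-forms
with coefficients in $\cO(3;N)$, and $\sS(N)^\circ=d\cO(3;N)'$, with
\[
[abc]=d\bigl(a\wedge b\wedge c\,/\,dx_1\wedge dx_2\wedge dx_3\bigr).
\]
\end{examples}

For the new series we use vector calculus on $\cO(3;N)^3$, whose constant basis is
$e_1,e_2,e_3$. Let
\begin{align*}
\sZ(N)&=\cO(3;N)\oplus\{v\in\cO(3;N)^3:\Div v=0\},\\
\sZ(N)^\circ&=\cO(3;N)\oplus\curl\cO(3;N)^3 .
\end{align*}
For functions $f,g,h$ and divergence free fields $u,v,w$, define an alternating
product by
\begin{equation}\label{eq:Z}
\begin{aligned}
[fgh]&=f\nabla g\times\nabla h+g\nabla h\times\nabla f+h\nabla f\times\nabla g,\\
[fgv]&=(g\nabla f-f\nabla g)\cdot v,\\
[fuv]&=-\curl(f\,u\times v),\\
[uvw]&=-\det(u,v,w).
\end{aligned}
\end{equation}
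Put $\zeta_{fg}=f\nabla g-g\nabla f$. In characteristic $3$ one has
$[fgh]=-\curl(h\zeta_{fg})$, so all products lie in $\sZ(N)^\circ$. Give a function
of degree $j$ the degree $2j$, and a field of degree $j$ the degree $2j+1$. Then the
product lowers the total degree by $3$.

\begin{theorem}\label{th:Z}
$\sZ(N)$ is a null orthogonal triple system. The inner derivations of
$\sZ(N)^\circ$ are the operators $L_X+R_\eta$, for $X,\eta\in\cO(3;N)^3$, where
\[
L_Xf=X(f)-f\Div X,\quad L_Xv=\curl(v\times X),\quad
R_\eta f=\curl(f\eta),\quad R_\eta v=\eta\cdot v .
\]
\end{theorem}

\begin{proof}
From \eqref{eq:Z},
\begin{equation}\label{eq:inner}
d_{f,g}=-R_{\zeta_{fg}},\qquad d_{f,v}=L_{fv},\qquad d_{u,v}=-R_{u\times v}.
\end{equation}
Also $[R_\eta,R_\theta]=L_{\eta\times\theta}$. Indeed, with $X=\eta\times\theta$, this
commutator sends $f$ to $-2X(f)-f\Div X$, and $v$ to
$\curl\bigl((\theta\cdot v)\eta-(\eta\cdot v)\theta\bigr)=\curl(v\times X)$. So it is enough
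to show that $R=R_\eta$ is a derivation. There are four cases.

On $(u,v,w)$, use $\sum_{\rm cyc}(\eta\cdot u)\,v\times w=\det(u,v,w)\eta$.

On $(f,u,v)$, let $[u,v]$ be the bracket of vector fields and put
$\rho=u(f)\,\eta\cdot v-v(f)\,\eta\cdot u$. Since $u$ and $v$ are divergence free,
\[
R[fuv]=\rho+f\,\eta\cdot[u,v].
\]
With $\kappa=u(\eta\cdot v)-v(\eta\cdot u)$, we have
\[
[(Rf)uv]=-\rho-f\kappa+f\,\eta\cdot[u,v],\qquad [f(Ru)v]+[fu(Rv)]=-\rho+f\kappa .
\]
The two sides differ by $3\rho=0$.

On $(f,g,v)$, write $\zeta=\zeta_{fg}$. Then $R[fgv]=-\curl((\zeta\cdot v)\eta)$, while
\[
[(Rf)gv]+[f(Rg)v]=-\curl\bigl((\zeta\times\eta)\times v\bigr),\qquad
[fg(Rv)]=-\curl((\eta\cdot v)\zeta).
\]
These agree because $(\zeta\times\eta)\times v=(\zeta\cdot v)\eta-(\eta\cdot v)\zeta$.

On $(f,g,h)$, use $\sum_{\rm cyc}h\zeta_{fg}=0$ and
$\sum_{\rm cyc}\zeta_{fg}\times\nabla h=2[fgh]$. They give
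\[
\textstyle\sum_{\rm cyc}[fg(Rh)]=-\sum_{\rm cyc}\zeta_{fg}\cdot(\nabla h\times\eta)
=-2\,\eta\cdot[fgh]=R[fgh].
\]

For the last assertion, $L_{fe_i}=d_{f,e_i}$ is inner. Taking $u=e_j$ and
$v=\curl(ge_i)$ in \eqref{eq:inner}, and using $d_{1,g}$ when $i=j$, shows that
$R_\eta$ is inner for $\eta=(\partial_jg)e_i$. If $N$ is finite, the remaining
operator is $R_{x^{(\delta)}e_i}=d_{x^{(\delta)},x_i}$.
\end{proof}

Put $\mathbf x=\sum x_ie_i$, which is divergence free. By \eqref{eq:Z},
\[
\sF=\langle 1;\ e_1,e_2,e_3;\ x_1,x_2,x_3;\ \mathbf x\rangle
\]
is a subtriple of $\sZ(1,1,1)$. Its product is the $3$-fold vector cross product
written in a weight basis, so this is the null system of F-type in \cite{Eld}.

\begin{proposition}\label{pr:simple}
The systems $\sD$, $\sF$ and $\sX(N)^\circ$ are simple, and each has a graded
subtriple of codimension $1$ or $2$.
\end{proposition}

\begin{proof}
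For $\sD$, the inner derivations form $\mathfrak{so}_4$, and any plane is a subtriple.
In the other systems the $\partial_i$ are inner and locally nilpotent, so a nonzero
ideal $I$ contains a nonzero constant element.

In type $\sSW$, the products $[s_0s_1(gs)]=\det(s_0,s_1)(\partial g)s$, for constant
$s_0,s_1,s$, give $\cO(1;N)'\otimes k^2\subseteq I$. If $N$ is finite, multiplying
$e_1$, $xe_2$ and $x^{(\delta)}e_1$ gives $-x^{(\delta)}e_1$, and similarly for $e_2$.
In type $\sW$ we have $1\in I$. In type $\sS$ all the $dx_i$ are in $I$, by the action
of $\frsl_3$. In both cases Lemma \ref{le:poisson}(1) shows that $I$ is everything.
In type $\sZ$, applying the $R_{e_i}$ gives $1\in I$, and then $R_\eta1=\curl\eta$ and
$R_\eta e_i=\eta_i$ give everything. The same steps work in $\sF$, where
$[x_1x_2x_3]=\mathbf x$.

The subtriples are given by $s(0)=0$ in type $\sSW$, by $f(0)=0$ in type $\sW$, by
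$a(0)\in k\,dx_3$ in type $\sS$, and by $f(0)=v_1(0)=0$ in $\sZ(N)^\circ$ and $\sF$.
\end{proof}

A nonzero closed ideal in the completion of $\sX(N)^\circ$ has a nonzero associated
graded ideal, so the completions are simple too. This proves the converse part of
Theorem \ref{th:main}.

\section{Subtriples of small codimension}\label{se:sub}

In this section and the next, $T$ is simple and linearly compact.

\begin{proposition}\label{pr:exists}
$T$ has an open subtriple of codimension $2$ in each of these cases:
\begin{enumerate}
\item $\dim T=\infty$;
\item $\dim T<\infty$ and $\dim U(T)=\infty$;
\item $T$ is finite dimensional and $\mathbb Z$-graded, the lowest component of $\frg$
is a line $ku$, and $[u,[u,\frg]]\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to find a continuous alternating form $\chi$ of rank $2$ with
\begin{equation}\label{eq:cocycle}
\chi([abc],e)-\chi([abe],c)+\chi([ace],b)-\chi([bce],a)=0 .
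\end{equation}
For then, taking $a,b,c\in\rad\chi$ shows that $\rad\chi$ is a subtriple.

(1) Take $\xi\ne0$ in the continuous dual $T^*$. Let $M_j$ be spanned by the
$\xi d_1\cdots d_i$ with $i\le j$ and $d_1,\dots,d_i\in\frg$. The annihilator of
$\bigcup M_j$ is a proper closed ideal, so $\bigcup M_j=T^*$ is infinite dimensional.
By \eqref{eq:a}, $\gr T^*$ is a cyclic module over the symmetric algebra
$S(\Lambda^2T)$. By continuity there is an open subspace $K$ with $\xi[KTT]=0$, and
$K\wedge T$ annihilates $\gr T^*$. Thus $\gr T^*$ is an infinite dimensional graded
quotient of the polynomial ring $S(\Lambda^2(T/K))$. By the Nullstellensatz, its
annihilator has a zero $\chi\ne0$. By \eqref{eq:c} and \eqref{eq:d}, $\chi$ satisfies
\eqref{eq:cocycle} and $\chi\wedge\chi=0$. So it has rank $2$.

(2) The same argument applies to $\gr U(T)$.

(3) Let $\chi(a,b)$ be the coefficient of $u$ in $d_{a,b}$. It satisfies
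\eqref{eq:cocycle}. Suppose that its rank is at least $4$. Choose homogeneous,
mutually orthogonal hyperbolic pairs $(a,b)$ and $(c,e)$, with $a$ of least degree
among the four elements. Then $d_{a,b}=d_{c,e}=u$ and $d_{a,c}=d_{a,e}=0$.

For $f\in T$, \eqref{eq:b} gives $d_{uf,a}=ud_{f,a}$, while \eqref{eq:a} gives
$d_{uf,a}=[u,d_{f,a}]$. So $d_{f,a}u=0$ for all $f$. This means $d_{a,uT}=0$, and hence
$ud_{a,T}=0$. In particular $u^2=0$ and $u\frg a=0$. For $d\in\frg$ it follows that
$udu=u[d,u]=ud_{da,b}$. Also $d_{da,uf}=-d_{a,duf}$, because $d_{a,uf}=0$. Therefore
\[
uduf=[(da)\,b\,(uf)]=-d_{da,uf}b=d_{a,duf}b=-uduf .
\]
Thus $udu=0$ and $[u,[u,\frg]]=0$, a contradiction.
\end{proof}

The series $\sZ$ will be recognized through the following data. For
$0\ne\tau\in T^*$, put $K=\ker\tau$ and $\Theta(a,b,c)=\tau([abc])$, and fix $t_0$ with
$\tau(t_0)=1$. We call $\tau$ \emph{exceptional} if these conditions hold:
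\begin{itemize}
\item[(E1)] $\Theta|_K$ is nonzero and decomposable. Its radical is denoted by $K_1$,
so that $V=K/K_1$ has dimension $3$.
\item[(E2)] $\Theta(K_1,K_1,T)=0$, and the map $\gamma:K_1\to V^*$ given by
$\gamma_y(v)=\Theta(v,y,t_0)$ is onto.
\item[(E3)] $[vyv']\equiv\gamma_y(v')v-\gamma_y(v)v'\pmod{K_1}$ for $v,v'\in K$ and
$y\in K_1$.
\end{itemize}
By \eqref{eq:Z}, the form $f+v\mapsto f(0)$ on $\sZ(N)$ is exceptional, with
$\gamma_y(v)=(\nabla y\cdot v)(0)$.

\begin{theorem}\label{th:codim2}
Assume that $T$ has an open subtriple of codimension $2$, but none of codimension
$1$. Then $T$ has an open inner subspace of codimension $3$, or an exceptional form.
\end{theorem}

\begin{proof}
Let $T_0$ be the subtriple and $E=T/T_0$. For $c,c'\in T_0$, let
$\beta(c,c')\in\frgl(E)$ be induced by $d_{c,c'}$. The identities \eqref{eq:id} hold for
$\beta$. Hence its values span a subalgebra $\frs$, its radical is an open ideal of
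$T_0$, and $Q=T_0/\rad\beta$ is a finite dimensional system. The preimage of an
$\frs$-invariant line would be a subtriple of codimension $1$. So $\frs$ is
irreducible, and $\frs\supseteq\frsl(E)$. We proceed in five steps.

\smallskip\noindent\textbf{(i)} \emph{If $\beta(K,K)=0$ for a hyperplane $K$ of $T_0$
containing $\rad\beta$, then $K$ is inner.}

Write $K=\ker\lambda$, choose $a$ with $\lambda(a)=1$, and put $\sigma(c)=\beta(a,c)$.
Then $\sigma(K)=\frs$, so the $c\in K$ with $\sigma(c)$ invertible span $K$. Take such
a $c$, any $c'\in K$, and $D=d_{c,c'}$. Then $DT\subseteq T_0$ and $Dc=0$. If $t_0,t_1$
lift a basis of $E$, then modulo $T_0$
\[
0\equiv D[ct_0t_1]\equiv-\sigma(c)\bigl(\lambda(Dt_0)t_1-\lambda(Dt_1)t_0\bigr).
\]
So $Dt_0\in K$. The possible $t_0$ span $T$, and the claim follows.

\smallskip\noindent\textbf{(ii)} \emph{If $\frs=\frgl(E)$, then \textup{(i)} applies.}

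Let $\mu\ne0$ be the trace of $\beta$, and let $\beta_0$ be its traceless part. By
\eqref{eq:a}, $\mu([abc],e)$ is symmetric in $c,e$. It is also skew in $b,c$, so it
vanishes. Thus $[QQQ]\subseteq Q'=\rad\mu$. The traceless part of \eqref{eq:d} is
$\mu\wedge\beta_0=0$. If $\mu$ had rank at least $4$, this would force $Q'=0$, and
$\frs$ would be abelian by \eqref{eq:a}. So $\mu$ has rank $2$, and
$\beta(Q',Q')=0$.

Write $Q=ka\oplus ka'\oplus Q'$, and put $\sigma=\beta(a,\cdot)$ and
$\sigma'=\beta(a',\cdot)$ on $Q'$. By \eqref{eq:a}, $\sigma(Q')+\sigma'(Q')=\frsl(E)$. A
space of nilpotent elements of $\frsl_2$ has dimension at most $1$, so we may assume
that some $\sigma(c_0)$ is invertible. Equation \eqref{eq:b} for $(a,a',c,c')$ reads
\[
\sigma'(c)\sigma(c')=\sigma(c)\sigma'(c')\qquad(c,c'\in Q').
\]
Taking $c=c_0$ gives $\sigma'=A\sigma$ for a fixed matrix $A$. Taking $c'=c_0$ shows
that $A$ commutes with $\sigma(Q')$, hence with $\frsl(E)$. So $A$ is a scalar, and
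$\beta$ vanishes on the hyperplane $Q'+k(a'-Aa)$.

\smallskip\noindent\textbf{(iii)} \emph{Let $\frs=\frsl(E)$. For a basis $t_0,t_1$ of
$E$, write $\beta=\beta_hh+\beta_ee+\beta_ff$, where $h=\operatorname{diag}(1,-1)$,
$et_1=t_0$ and $ft_0=t_1$. Either \textup{(i)} applies, or the basis can be chosen
so that}
\begin{equation}\label{eq:shape}
\beta_e=\xi_1\wedge\xi_2,\qquad\beta_h=\xi_1\wedge\xi_3+\xi_2\wedge\xi_4,
\end{equation}
\emph{with $\xi_1,\dots,\xi_4$ linearly independent.}

Up to a scalar, $\beta_e$ depends only on $t_1$, and it does so quadratically. If
$\dim Q=6$, choose $t_1$ so that its Pfaffian vanishes. The kernel of $\beta_e$ on
$\Lambda^2Q$ is spanned by decomposable elements, and $\beta_h$ is not a multiple of
$\beta_e$. So, after adjusting $t_0$, there are $a,a'\in Q$ with $\beta(a,a')=h$. Put
$H=ka+ka'$, and let $Q^\lambda$ be the generalized eigenspaces of $D=d_{a,a'}$ on $Q$.
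By \eqref{eq:a}, $\beta(Q^\lambda,Q^\nu)$ lies in the $(\lambda+\nu)$-eigenspace of
$\operatorname{ad}h$.

On the $D$-stable subspace $Q_*=\{c:\beta(H,c)=0\}$, \eqref{eq:b} gives
$\beta(Dc,\cdot)=h\beta(c,\cdot)$. Hence $D$ has only the eigenvalues $\pm1$ there. Now
$Q^\lambda\subseteq Q_*$ for $\lambda\notin\mathbb F_3$, and $Q^0=H+(Q^0\cap Q_*)$. Therefore
$Q=H\oplus P\oplus M$, with $P=Q^2$ and $M=Q^{-2}$. As $4=-2$ in $k$, we may write
\begin{gather*}
\beta_h=a^*\wedge a'^*+\omega,\\
\beta_e=a^*\wedge p+a'^*\wedge p'+\omega_M,\qquad
\beta_f=a^*\wedge n+a'^*\wedge n'+\omega_P,
\end{gather*}
with $p,p'\in P^*$, $n,n'\in M^*$, $\omega\in P^*\wedge M^*$, $\omega_P\in\Lambda^2P^*$ and
$\omega_M\in\Lambda^2M^*$. Equation \eqref{eq:d} is
$\beta_h\wedge\beta_h+\beta_e\wedge\beta_f=0$, whose components are
\begin{gather*}
\omega=p'\wedge n-p\wedge n',\qquad\omega\wedge\omega+\omega_M\wedge\omega_P=0,\\
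p\wedge\omega_P=p'\wedge\omega_P=0,\qquad n\wedge\omega_M=n'\wedge\omega_M=0 .
\end{gather*}
For $c,c'\in P$ and $u,u'\in H$, \eqref{eq:b} gives
$\beta([cc'u],u')=\omega_P(c,c')\beta_h(u,u')f$. So if $\omega_P\ne0$, then $n,n'$ are
independent. In the same way, if $\omega_M\ne0$, then $p,p'$ are independent.

Suppose that both pairs are independent. Then $\omega_P\in k\,p\wedge p'$ and
$\omega_M\in k\,n\wedge n'$, so $\dim P=\dim M=2$, because $\beta$ has no radical on $Q$.
Since $\omega\wedge\omega\ne0$, we get $\omega_M\ne0$. Thus $\dim Q=6$ and $\beta_e$ is
nondegenerate, contrary to our choice.

So, interchanging $t_0$ and $t_1$ if necessary and changing the basis of $H$, we may
assume that $p'=0$. Then $\omega_M=0$, $\beta_e=a^*\wedge p\ne0$ and
$\beta_h=a^*\wedge a'^*-p\wedge n'$. If $n'=0$, then $\omega_P=0$ and $\beta$ vanishes on
$\ker a^*$. If $n'\ne0$, we have \eqref{eq:shape}.

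\smallskip\noindent\textbf{(iv)} \emph{Assume \eqref{eq:shape}. Lift $t_0,t_1$ to $T$,
and define $\tau$ by $\tau(t_0)=1$ and $K=\ker\tau=T_0+kt_1$. Then \textup{(E1)--(E3)}
hold, except that $\gamma$ may have rank $2$.}

On $T_0$ we have $\Theta=0$, $\Theta(\cdot,\cdot,t_1)=\beta_e$ and
$\Theta(\cdot,\cdot,t_0)=\beta_h$. This gives (E1), with
$K_1=\{c\in T_0:\xi_1(c)=\xi_2(c)=0\}$, and it gives $\Theta(K_1,K_1,T)=0$. Let
$\alpha\in V^*$ have kernel $T_0/K_1$ and $\alpha(t_1)=1$. By \eqref{eq:shape}, the
$\gamma_y$ and $\alpha$ together span $V^*$.

Let $\frg_0$ be the stabilizer of $K$ in $\frg$. If $d\in\frg_0$ acts on $T/K$ by the
scalar $s$, then it multiplies $\Theta$ by $s$. Hence it preserves $K_1$ and has trace
$s$ on $V$. For $v\in K$ and $y\in K_1$, the map $d_{v,y}$ is in $\frg_0$, with
$s=\gamma_y(v)$. It follows that $(v,v')\mapsto[vyv']$ induces an alternating map
$V\times V\to V$. Write this map as
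\[
\gamma_y(v')v-\gamma_y(v)v'+S_y(v,v').
\]
Since $\gamma_y(v)$ is the trace of $d_{v,y}$ on $V$, both $\gamma$ and $S$ are
$\frg_0$-equivariant. So $R=\{\theta\in V^*:\theta S_y=0\text{ for all }y\}$ is
$\frg_0$-stable.

For $v\in T_0$, the map $d_{v,y}$ preserves $T_0$ and is traceless on $E$. Hence
$\alpha([vyv'])=-\gamma_y(v)\alpha(v')$, that is, $\alpha S_y(v,\cdot)=0$. As $S_y$ is
alternating, $\alpha\in R$. But then $R$ contains
$\alpha d_{t_1,y}=\gamma_y-\gamma_y(t_1)\alpha$ for all $y$. So $R=V^*$, which is (E3).

\smallskip\noindent\textbf{(v)} \emph{If $\gamma$ has rank $2$, there is an open inner
subspace of codimension $3$.}

Let $K'\subset K$ be the preimage of the line of $V$ killed by all the $\gamma_y$. Then
$\Theta(K',K',T)=0$. By (E3), $[K'K'K]\subseteq K'$. Take $y\in K'\setminus K_1$,
$y'\in K'$ and $d=d_{y,y'}$. Then $\tau d=0$ and $dy=0$, so for $v\in K$
\[
\Theta(y,dt_0,v)=-\Theta(y,t_0,dv)=0 .
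\]
By (E1), $dt_0\in K'$. The elements $y$ span $K'$, so $K'$ is inner.
\end{proof}

\section{The associated graded systems}\label{se:graded}

Let $K\ne T$ be an open subspace, $\pi:T\to T/K$ the projection, and $\frg_0$ the
stabilizer of $K$ in $\frg$. Suppose that $\frp=\frg_0+kX_1+\dots+kX_m$ is a
$\frg_0$-stable subspace that generates $\frg$. Put
\[
T^0=T,\qquad T^1=K,\qquad T^{j+1}=\{a\in T^j:\frp a\subseteq T^j\}.
\]
These subspaces are open and $\frg_0$-stable. Their intersection is a closed ideal,
hence zero. The $X_i$ induce operators of degree $-1$ on $\gr T$, with no common
kernel in positive degree.

Suppose also that $[T^iT^jT^l]\subseteq K$ whenever $i+j+l>s$. Applying $\frp$, an
induction on $i+j+l$ gives $[T^iT^jT^l]\subseteq T^{i+j+l-s}$. So $\gr T$ is a null
orthogonal triple system, and the $X_i$ are derivations of it. The following
principle will identify its product.

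\smallskip\noindent$(*)$\quad\emph{Let $\gr T$ be a graded submodule, for the $X_i$, of
a graded system in which the $X_i$ are derivations with no common kernel in positive
degree, and whose product has degree $-s$. If the two products agree on triples of
total degree $s$, then they agree everywhere.}

\smallskip\noindent
Indeed, a nonzero value of least degree of their difference would be killed by all
the $X_i$.

When $\frp=\frg$, the $X_i$ commute on $\gr T$, because their commutators lower the
filtration by at most $1$. We then denote them by $\partial_i$, and
$a\mapsto\sum x^{(\alpha)}\otimes\pi(\partial^\alpha a)$ embeds $\gr T$ in
$\cO(m)\otimes T/K$.

\begin{proposition}\label{pr:SW}
If $T$ has an open inner subspace $K$ of codimension $2$, then $T\cong\sD$ or
$\gr T=\sSW(N)$.
\end{proposition}

\begin{proof}
Let $e_1,e_2$ lift a basis of $T/K$. As $d_{K,T}\subseteq\frg_0$, we have
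$\frg=\frg_0+k\partial$ with $\partial=d_{e_1,e_2}$. We may take $s=1$, and $(*)$ makes
$\gr T=\bigoplus x^{(j)}F_j$ a subtriple of $\sSW(\infty)$, with
$k^2=F_0\supseteq F_1\supseteq\cdots$. Every product in $T$ projects into $F_1$, so
$F_1=k^2$ by simplicity. For $f_0,f,f'\in k^2$,
\[
[f_0\,(xf)\,(x^{(j)}f')]=x^{(j)}\bigl(j\det(f_0,f)f'-\det(f_0,f')f\bigr).
\]
So each $F_j$ is $0$ or $k^2$. Let $r$ be the supremum of the $j$ with $F_j\ne0$.

We have $[(ge_1)\,e_2\,(g'e_2)]=g(\partial g')e_2$. If $2\le r<\infty$, this forces
$\binom{r+1}{i}=0$ for $2\le i\le r$, so $r+1$ is a power of $3$. Thus $\gr T=\sSW(N)$
unless $r=1$.

If $r=1$, then $\dim T=4$, and the product is an isomorphism $T^*\cong\Lambda^3T\to T$,
that is, a nondegenerate bilinear form on $T^*$. Then $\Lambda^2T\to\frg$ is injective,
and \eqref{eq:c}, applied to a basis, says that this form is symmetric. Hence
$T\cong\sD$.
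\end{proof}

\begin{proposition}\label{pr:W}
If $T$ has an open subtriple $K$ of codimension $1$, then either Proposition
\ref{pr:SW} applies, or $\sW(N)^\circ\subseteq\gr T\subseteq\sW(N)$.
\end{proposition}

\begin{proof}
Write $K=\ker\tau$. Then $\tau([\,\cdots])=\tau\wedge\omega$, and $\omega|_K\ne0$ by
simplicity. For $c,c'\in K$, the map $d_{c,c'}$ acts on $T/K$ by $\omega(c,c')$. By
\eqref{eq:d}, $\omega|_K$ has rank $2$. So
$\tau([\,\cdots])=\tau\wedge\alpha_1\wedge\alpha_2$, and
$\frg=\frg_0+k\partial_1+k\partial_2$ with $\tau\partial_i=\alpha_i$. We may take $s=2$.
By $(*)$, $Y=\gr T$ is a subtriple of $\sW(\infty,\infty)$ containing $1,x_1,x_2$.

As $[1fg]=\{f,g\}_{12}$, the space $Y_2$ is a subalgebra of $\cO(2)_2\cong\frsl_2$. If it
is proper, it lies in a Borel subalgebra, say $Y_2\subseteq\langle x_1^2,x_1x_2\rangle$.
Then the preimage of $kx_1$ in $T^1$ is inner of codimension $2$, since
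$\{x_1,Y_2\}_{12}\subseteq kx_1$.

Otherwise $Y$ contains all quadratic forms, $[x_1^2\,x_2^2\,x_2]=2x_1x_2^2$, and
likewise $x_1^2x_2$. So Lemma \ref{le:poisson}(2) applies. If $N_i$ is finite,
$D=\partial_i^{3^{N_i}}$ is a derivation with $DY\subseteq k$. For $f\in Y$, the element
$D[f\,x_1^{(2)}x_2]=(Df)x_1$ must be constant, so $Df=0$. Hence $Y\subseteq\cO(2;N)$.
\end{proof}

\begin{proposition}\label{pr:S}
If $T$ has an open inner subspace $K$ of codimension $3$ and no open subtriple of
codimension $1$, then $\sS(N)^\circ\subseteq\gr T\subseteq\sS(N)$.
\end{proposition}

\begin{proof}
Let $e_1,e_2,e_3$ lift a basis of $F=T/K$, and put $\partial_1=d_{e_2,e_3}$,
$\partial_2=d_{e_3,e_1}$ and $\partial_3=d_{e_1,e_2}$. For $a\in K$, let $B_a$ be the
bilinear form on $F^*$ given by the tensor $\sum e_i\otimes\pi(\partial_ia)$. If
$0\ne\varepsilon\in F^*$ satisfied $B_a(\varepsilon,\varepsilon)=0$ for all $a$, then
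$\ker\varepsilon\pi$ would be a subtriple of codimension $1$. So the $B_a$ have no common
isotropic vector. In particular the $\partial_i$ are independent modulo $\frg_0$, and
$\frg/\frg_0\cong\Lambda^2F$. Now \eqref{eq:c} for $(e_1,e_2,e_3,a)$, read modulo
$\frg_0$, says that $B_a$ is symmetric.

Take $s=1$ and identify $e_i$ with $dx_i$. Then $\gr T$ consists of $1$-forms. They are
closed in degree $1$, and hence in all degrees, by differentiation. By $(*)$, $\gr T$
is a subtriple of $\sS(\infty,\infty,\infty)$. The space $Y=\{f:df\in\gr T\}$ contains the
linear forms and is closed under Jacobians, so it is closed under the $\{\,,\}_{ij}$.

The quadratic forms in $Y_2$ have no common nontrivial zero. Their restrictions to
any plane form a subalgebra of $\frsl_2$ that is in no Borel subalgebra, so they are
all the binary quadratic forms. Hence every nonzero dual quadratic form orthogonal to
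$Y_2$ is nondegenerate, and $Y_2$ has codimension at most $1$. Suppose that
$Y_2=q^\perp$ with $q$ nondegenerate. Then $Y_2$ contains a square, say $x_1^2$. So the
nilpotent operator $x_1\partial_2$ preserves $Y_2$ and therefore kills $q$. This is
impossible, as $\mathfrak{so}(q)$ has no element of rank $1$.

Thus $Y$ contains all quadratic forms. It also contains $x_1x_2x_3$, a multiple of
the Jacobian of $x_1^2,x_2^2,x_3^2$, and hence all the $x_i^2x_j$. Lemma
\ref{le:poisson}(2) finishes the proof.
\end{proof}

\begin{proposition}\label{pr:Zgr}
If $T$ has an exceptional form $\tau$, then $T\cong\sF$ or
$\sZ(N)^\circ\subseteq\gr T\subseteq\sZ(N)$.
\end{proposition}

\begin{proof}
Choose $v_1,v_2,v_3\in K$ with $\Theta(v_1,v_2,v_3)=1$. Put $X_1=d_{v_2,v_3}$,
$X_2=d_{v_3,v_1}$ and $X_3=d_{v_1,v_2}$. As $d_{K,K_1}\subseteq\frg_0$, the space
$\frp=\frg_0+d_{K,K}$ equals $\frg_0+\sum kX_i$. By \eqref{eq:a},
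$[d_{v_1,v_2},d_{v_1,v_3}]\equiv d_{v_1,t_0}$ modulo $\frp$, and $v_1$ can be any element of
$K\setminus K_1$. So $\frg=\frp+[\frp,\frp]$. By (E1)--(E3), $T^2=K_1$ and
$T^3=\ker\gamma$, and we may take $s=3$.

\smallskip\noindent\textbf{(i)} \emph{$\gr T$ is a subtriple of
$\sZ=\sZ(\infty,\infty,\infty)$.}

Elements of $\frg$ lower the filtration by at most $2$. Hence $\gr T$ is a module for
the Lie algebra $\frn$ with basis $X_i,Z_i$, where $[X_1,X_2]=Z_3$ cyclically and the
$Z_i$ are central. The map $a\mapsto(u\mapsto\tau(ua))$ embeds $\gr T$ in the graded dual
of $U(\frn)$. For $y\in K_1$, (E3) gives
\begin{equation}\label{eq:XX}
\tau(X_1^2y)=0,\qquad\tau(X_1X_2y)=\gamma_y(v_3)=-\tau(X_2X_1y),
\end{equation}
and cyclically. So the image is contained in the annihilator $J^\perp$ of the right
ideal $J$ generated by the $X_iX_j+X_jX_i$. All this applies to $\sZ$ as well, with
$v_i=-e_i$ and $X_i=-R_{e_i}$.

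Modulo $J$ we have $X_i^2\equiv0$ and $X_1X_2\equiv-X_2X_1\equiv-Z_3$, and cyclically.
Thus $U(\frn)/J$ is generated over $k[Z_1,Z_2,Z_3]$ by $1,X_1,X_2,X_3$. The equality
$X_1X_2X_3=X_1X_3X_2+X_1Z_1$ gives the relation $\sum X_iZ_i\equiv0$. Therefore
$J^\perp$ is no larger, in any degree, than the sum of $\cO(3)$ and the divergence free
fields. So $\sZ=J^\perp$, and $\gr T\subseteq\sZ$.

The forms $\tau X_i$ give the basis of $V^*$ dual to the $v_i$. Together with
\eqref{eq:XX}, they express $\Theta$ on triples of total degree $3$ in terms of the
$\frn$-module structure, by the same formula in $\gr T$ and in $\sZ$. Now apply $(*)$.

\smallskip\noindent\textbf{(ii)} \emph{$\gr T=\sF$, or
$\sZ(N)^\circ\subseteq\gr T\subseteq\sZ(N)$.}

The subtriple $\Lambda=\gr T$ contains all elements of degree at most $2$. The space
$\sZ_3$ of linear divergence free fields is a copy of $\frsl_3$, with center
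$k\mathbf x$. Its subspace $\Lambda_3$ contains $[x_1x_2x_3]=\mathbf x$ and is stable under
the $d_{x_i,e_j}=L_{x_ie_j}$. As $\mathfrak{psl}_3$ is simple, $\Lambda_3$ is $k\mathbf x$ or
$\sZ_3$.

Let $\Lambda_3=k\mathbf x$ and $f\in\Lambda_4$. Then $R_{e_i}f=\nabla f\times e_i$ is a
multiple of $\mathbf x$ with $i$th component zero, so it vanishes for each $i$. Hence
$\Lambda_4=0$, all higher components vanish, and $\Lambda=\sF$.

Let $\Lambda_3=\sZ_3$, and put $Y=\Lambda\cap\cO(3)$. It is closed under the
$\{\,,\}_{ij}$, because $\{f,g\}_{12}=\det(R_{e_3}f,R_{e_3}g,e_3)$. It contains
$\det(x_3e_1,x_3e_2,e_3)=x_3^2$, similarly the other squares, and
$\det(x_2e_1,x_3e_2,x_1e_3)=x_1x_2x_3$. So Lemma \ref{le:poisson}(2) applies. For finite
$N_i$ and $D=\partial_i^{3^{N_i}}$, the equality $D[f\,x_1^{(2)}e_1]=-(Df)x_1$ shows that
$DY=0$. If $N$ is finite, then $Y$ also contains
$[x^{(\delta-\epsilon_1)}\,(x_1x_2)\,e_2]=-x^{(\delta)}$. Hence $Y=\cO(3;N)$. Finally,
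$\Lambda$ contains the fields $R_{e_i}f=\curl(fe_i)$ for $f\in Y$, and the components
$R_{e_i}v$ of any field $v\in\Lambda$ lie in $Y$.

\smallskip\noindent\textbf{(iii)} \emph{If $\gr T=\sF$, then $T\cong\sF$.}

The filtration preserving derivations of $T$ form a restricted Lie algebra. It acts
on $\gr T$ with $p$-nilpotent kernel, and the image contains the torus spanned by the
$L_{x_ie_i}$. This torus lifts to a torus of derivations of $T$ \cite[\S2.4]{SF}. The
weights of $1$, $e_1$, $x_1$ and $\mathbf x$ are $-(1,1,1)$, $(0,1,1)$, $-(0,1,1)$ and
$(1,1,1)$. In the basis $(2,1,1)$, $(1,2,1)$, $(1,1,2)$ of $\mathbb F_3^3$, the eight
weights of $\sF$ become the vectors $(\pm1,\pm1,\pm1)$, and the degree is the number of
plus signs. A sum of three such vectors is congruent modulo $3$ to a fourth only if
it is equal to it in $\mathbb Z^3$. So the product of $T$ is homogeneous in a weight
basis, and $T\cong\gr T$.
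\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{pr:exists} we may assume (3). If there is an open subtriple of
codimension $1$, use Propositions \ref{pr:W} and \ref{pr:SW}. Otherwise Theorem
\ref{th:codim2} leads to Proposition \ref{pr:S} or Proposition \ref{pr:Zgr}. The
converse was proved in Section \ref{se:null}.
\end{proof}

\section{Lie superalgebras and Lie algebras}\label{se:Lie}

Let $T$ be finite dimensional. Give $k^2$ a nonzero alternating form, and define the
bracket of odd elements of $\frg(T)$ in \eqref{eq:two} by
$[u\otimes a,v\otimes b]=\langle u|v\rangle d_{a,b}$. By \cite[Proposition 4.15]{Eld},
$\frg(T)$ is a Lie superalgebra, and it is simple if and only if $T$ is. For finite $N$,
write $|N|=\sum N_i$.

\begin{theorem}\label{th:super}
For each finite $N=(N_1,N_2,N_3)$ there is a simple Lie superalgebra over $k$ of
dimension
\[
\bigl(2\cdot3^{|N|+1}\ \big|\ 2\cdot3^{|N|+1}-4\bigr).
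\]
Its even part is Skryabin's Lie algebra $Y(N)=W(3;N)\oplus\Omega^1(3;N)_{\rm div}$, and
its odd part is the sum of two copies of the irreducible module $\sZ(N)^\circ$. The
smallest one has dimension $(162\,|\,158)$.
\end{theorem}

\begin{proof}
Take $\frg(\sZ(N)^\circ)$, which is simple by Proposition \ref{pr:simple}. Put
$q=3^{|N|}$. The closed $1$-forms over $\cO(3;N)$ form a space of dimension $q+2$, so
the curls form one of dimension $2q-2$. Hence $\dim\sZ(N)^\circ=3q-2$.

The operator $L_X+R_\eta$ determines $X$ and $\eta$ through its values on $1$, $x_i$ and
$e_i$. So the even part has dimension $6q$, by Theorem \ref{th:Z}. View the fields $v$
as closed $2$-forms. Then $L_X$ is the Lie derivative on these forms and on densities
of weight $-1$. Since weights only matter modulo $3$, the formulas for $R_\eta$ are
invariant when $\eta$ is viewed as a $1$-form of weight $1$. Thus the $L_X$ form
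$W(3;N)$, the $R_\eta$ form the module $\Omega^1(3;N)_{\rm div}$, and
$[R_\eta,R_\theta]=L_{\eta\times\theta}$. This is the multiplication of $Y(N)$ in
\cite{Skr}.
\end{proof}

These superalgebras are not among those with a Cartan matrix listed in \cite{BGL},
and their even parts are not classical.

\begin{remark}
By \cite[Theorem 5.1]{Eld}, the bracket $[a,b]=d_{a,b}$ makes $\tilde\frg(T)$ a Lie
algebra. The first two lines of the following table are in \cite{Eld}. In the others
one recognizes the usual graded models of the algebras of Frank, Ermolaev and
Skryabin; see \cite{Skr} and \cite[\S4.4]{Str}. The table was not used in the proofs
above.
\[
\begin{array}{l|l|l}
T&\dim T&\tilde\frg(T)\\ \hline
\sD&4&\text{Kostrikin's algebra }L(1)\\
\sF&8&\text{Brown's algebra of dimension }29\\
\sSW(N)&2\cdot3^N&\text{Frank algebra}\\
\sW(N)^\circ&3^{|N|}-1&\text{Ermolaev algebra}\\
\sS(N)^\circ&3^{|N|}-2&\text{Skryabin algebra of type }X\\
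\sZ(N)^\circ&3^{|N|+1}-2&\text{Skryabin algebra of type }Z
\end{array}
\]
\end{remark}

\end{document}
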